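\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathcal M}

\title{Sharp volume bound and joint range for the Steklov eigenvalues of submanifolds of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For submanifolds of revolution of Euclidean space bounded by the unit sphere, we compute the supremum of every Steklov eigenvalue at every given volume. We also determine exactly which pairs of eigenvalues occur, and the optimal bounds for an eigenvalue when two others are prescribed.
\end{abstract}

\noindent{\it Classification AMS $2020$}: 35P15, 58C40

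\section{Introduction}

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n$ with smooth boundary $\Sigma$ and outward unit normal $\nu$. A real number $\sigma$ is a Steklov eigenvalue of $M$ if the problem $\Delta f=0$ in $M$, $\partial_\nu f=\sigma f$ on $\Sigma$, has a nonzero solution. Listed with multiplicity, these numbers are $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots\nearrow\infty$. Throughout the paper, $n\ge3$.

In these dimensions, prescribing the metric of $\Sigma$ gives no upper bound for $\sigma_1$ (see \cite{CEG}). The situation is different for the class $\M$ of smooth $n$-dimensional submanifolds of revolution of $\R^{n+1}$ with boundary $\Sp^{n-1}\times\{0\}$. For $M\in\M$, let $0=\sigma_{(0)}(M)<\sigma_{(1)}(M)<\cdots$ be the \emph{distinct} eigenvalues. If $M$ is not the flat unit ball $\B^n$, then
\begin{equation}\label{known}
k<\sigma_{(k)}(M)<k+n-2,\qquad k\ge1.
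\end{equation}
The lower bound is due to Colbois, Girouard and Gittins \cite{CGG}, and the upper bound to Colbois and Verma \cite{CV}. Neither constant can be improved. However, the submanifolds which approach the upper bound in \cite{CV} have volume tending to infinity, and \eqref{known} treats each eigenvalue separately.

Our aim is to find the optimal upper bound at each volume, together with the optimal inequalities between different eigenvalues. We write $V(M)=|M|/|\B^n|$, so that $V(M)>1$ unless $M=\B^n$. For $k\ge1$, let
$$
U_k(R)=k+n-2-\frac{(n-2)(2k+n-2)}{2kR^{2k+n-2}+n-2}.
$$
This is an increasing bijection from $[1,\infty)$ onto $[k,k+n-2)$. The first main result is the following.

\begin{theorem}\label{volume}
Let $M\in\M$, $M\ne\B^n$, and let $V=V(M)$. Then for all $k\ge1$,
\begin{equation}\label{main}
\sigma_{(k)}(M)<U_k(R_0),\qquad\text{where } R_0=\Big(\frac{V+1}{2}\Big)^{1/n}.
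\end{equation}
In particular,
\begin{equation}\label{first}
\sigma_1(M)<\frac{(n-1)V+1}{V+n-1}.
\end{equation}
These bounds are sharp at every volume, for all $k$ simultaneously: given $V>1$ and $\epsilon>0$, there is $M\in\M$ with $V(M)=V$ and $\sigma_{(k)}(M)>U_k(R_0)-\epsilon$ for all $k\ge1$.
\end{theorem}

The number $U_k(R)$ is the $k^{\text{th}}$ eigenvalue of the space $D_R$ obtained by gluing two flat balls of radius $R$ along their boundaries and removing the concentric unit ball from one of them. Its volume is $(2R^n-1)|\B^n|$. So Theorem \ref{volume} compares $M$ with the space $D_R$ of the same volume.

One may instead choose $R$ so as to match an eigenvalue of $M$. Put $\lambda_k=k(k+n-2)$. For $M\neq\B^n$ and $k\ge1$, define $R_k,R_k^*\in(1,\infty)$ by
\begin{equation}\label{radii}
\sigma_{(k)}(M)=U_k(R_k)=\frac{\lambda_k}{U_k(R_k^*)}.
\end{equation}
The inequalities \eqref{known} say exactly that these radii are well defined. We show that they are monotone in $k$, and that there is no other relation between two eigenvalues.

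\begin{theorem}\label{pairs}
For every $M\in\M$, $M\ne\B^n$, we have
$$
R_0>R_1>R_2>\cdots\qquad\text{and}\qquad R_1^*>R_2^*>R_3^*>\cdots.
$$
Moreover, for $1\le i<j$, the set of all pairs $(\sigma_{(i)}(M),\sigma_{(j)}(M))$ with $M\in\M$, $M\neq\B^n$, is exactly
$$
\mathcal L_{ij}=\Big\{(x,y):\ i<x<i+n-2,\ \ \frac{\lambda_j}{U_j\big(U_i^{-1}(\lambda_i/x)\big)}<y<U_j\big(U_i^{-1}(x)\big)\Big\}.
$$
\end{theorem}

This reduces the optimization over $\M$ of any function of two eigenvalues, such as a gap or a ratio, to a calculus problem on an explicit plane domain. For instance, \eqref{known} only places a gap within $n-2$ of $1$, while Theorem \ref{pairs} shows that the gaps tend to $1$ uniformly on $\M$.

\begin{cor}\label{gaps}
For every $M\in\M$ and $k\ge1$,
$$
\big|\sigma_{(k+1)}(M)-\sigma_{(k)}(M)-1\big|<\frac{n-2}{k},
$$
and the order $1/k$ is optimal.
\end{cor}

The space $D_R$ consists of two flat pieces which meet along a fold. When two eigenvalues are prescribed, the extremal spaces have two folds. Such spaces are described by the \emph{folded profiles} of Section \ref{folded}.

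\begin{theorem}\label{triples}
Let $1\le i<j$ and $P\in\mathcal L_{ij}$. There are exactly two folded profiles $a_+,a_-$ with two folds for which $(\sigma_{(i)},\sigma_{(j)})=P$. For every $k\ge1$, the infimum and the supremum of
$$
\big\{\sigma_{(k)}(M):\ M\in\M,\ (\sigma_{(i)}(M),\sigma_{(j)}(M))=P\big\}
$$
are the smaller and the larger of the numbers $\sigma_{(k)}(a_+)$ and $\sigma_{(k)}(a_-)$.
\end{theorem}

The rotational symmetry is essential. Without it, \eqref{first} fails and $\sigma_1$ is unbounded, even among embedded balls with boundary $\Sp^{n-1}\times\{0\}$ (Proposition \ref{nosym}). For this boundary, this answers a question raised in the introduction of \cite{CGG}.

\medskip
Let us compare these statements with earlier work. A bound of the form $\sigma_k(M)\le A(\Sigma)|M|k^{2/(n-1)}$ is proved in \cite{CGG} for arbitrary submanifolds with boundary $\Sigma$. After \cite{CV}, hypersurfaces of revolution with two boundary components were studied by Tschanz \cite{Ts}, M\'etras and Tschanz \cite{MT} and Selutckii \cite{Se}. They obtain sharp bounds in terms of the length $L$ of the meridian, and a maximizing metric with one fold already appears in \cite{Ts}. The method of \cite{CV,Ts} is to increase the warping function pointwise, which cannot be done at fixed volume. For $M\in\M$, the warping function satisfies $h(r)\le\min(1+r,L-r)$, hence $R_0\le(L+1)/2$. Thus Theorem \ref{volume} also contains the length bound $\sigma_{(k)}(M)<U_k((L+1)/2)$.

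For abstract warped products, sharp isoperimetric-type bounds were recently found by Brisson, Colbois, Girouard, Gittins and Lagac\'e-Taylor \cite{BCGGL}. There the slope of the warping function is free, and the bounds grow with the size of the base. Gaps and ratios for metrics of revolution on the ball are estimated by Xiong \cite{Xi} under curvature assumptions, and by Brisson, Colbois and Gittins \cite{BCG} without them. In the latter setting, the gaps are unbounded when $n\ge4$.

\medskip
As in \cite{DKN}, we regard the eigenvalues as values of a Weyl--Titchmarsh function in a conformal coordinate, so that each of them is governed by a Riccati equation. The main point is that all these equations, and an equation for the volume, can be put in one form in which they can be compared (Proposition \ref{comparison}). Theorem \ref{triples} is modelled on Markov's $L$-problem of moments \cite{KN} and on the description of reachable sets by bang-bang controls \cite{KS}, although no result from these theories is used.

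\medskip
Section \ref{general} collects what we need about the Riccati equation. Section \ref{folded} is devoted to folded profiles and their approximation by smooth submanifolds. The results stated above are proved in Section \ref{proofs}.

\section{General facts about the spectrum of a submanifold of revolution}\label{general}

From now on,
$$
\beta=n-2,\qquad \mu_k=2k+\beta,\qquad I_k=[k,k+\beta],
$$
so that $\lambda_k=k(k+\beta)$ and $\mu_k^2=\beta^2+4\lambda_k$.

A submanifold $M\in\M$ is parametrized by $(h(r)p,z(r))$, where $p\in\Sp^{n-1}$ and $r\in[0,L]$ is the arc length along a meridian. We have $h(0)=1$, $h>0$ on $[0,L)$, $h(L)=0$ and $|dh/dr|\le1$. Smoothness at the pole gives $\frac{dh}{dr}(L)=-1$. Since $h\le L-r$, the variable $t=\int_0^r d\rho/h(\rho)$ ranges over $[0,\infty)$. The metric becomes $h^2(dt^2+g_0)$, where $g_0$ is the round metric of $\Sp^{n-1}$. We regard $h$ and $a=dh/dr$ as functions of $t$, and a prime denotes $d/dt$. Then
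\begin{equation}\label{hV}
h(t)=\exp\int_0^ta,\qquad V(M)=n\int_0^\infty h^n\,dt.
\end{equation}
The function $a$ is continuous and tends to $-1$ at infinity. It is identically $-1$ only for $M=\B^n$.

More generally, we call \emph{profile} any right-continuous function $a:[0,\infty)\to[-1,1]$ with finitely many discontinuities, and we define $h$ by \eqref{hV}. Solutions of the differential equations below are locally Lipschitz and satisfy the equation wherever $a$ is continuous.

If $v$ is a spherical harmonic of degree $k$, then $u(t)v(p)$ is harmonic if and only if $u''+\beta au'=\lambda_ku$. For $u>0$ and $s=-u'/u$, this is the Riccati equation
\begin{equation}\label{riccati}
s'=s^2-\beta as-\lambda_k.
\end{equation}

\begin{prop}\label{basic}
For each profile $a$ and each $k\ge1$, equation \eqref{riccati} has a unique solution $s_k:[0,\infty)\to I_k$. Put $\sigma_{(k)}(a)=s_k(0)$ and $u_k(t)=\exp(-\int_0^ts_k)$.
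\begin{enumerate}
\item[(a)] If $\tilde a$ is another profile, with associated functions $\tilde h$, $\tilde s_k$, $\tilde u_k$, then
\begin{equation}\label{difference}
\sigma_{(k)}(a)-\sigma_{(k)}(\tilde a)=\beta\int_0^\infty(a-\tilde a)\,G\,dt,\qquad G=s_ku_k\tilde u_k\tilde h^\beta>0,
\end{equation}
and $G+|G'|\le C(n,k)e^{-2kt}$.
\item[(b)] If the functions $h$ of a sequence of profiles converge pointwise to that of $a$, then so do their functions $s_k$.
\item[(c)] The solution associated with the profile $-a$ is $\lambda_k/s_k$.
\item[(d)] For each $t$, both $s_k(t)$ and $\lambda_k/s_k(t)$ are strictly increasing in $k$.
\item[(e)] If $a$ is the profile of $M\in\M$, then $\sigma_{(k)}(a)=\sigma_{(k)}(M)$.
\end{enumerate}
\end{prop}

\begin{proof}
The right-hand side of \eqref{riccati} equals $-\beta k(1+a)\le0$ at $s=k$, and $\beta(k+\beta)(1-a)\ge0$ at $s=k+\beta$. Hence a solution with $s(T)\in I_k$ exists and stays in $I_k$ on $[0,T]$. Letting $T\to\infty$, the Arzel\`a--Ascoli theorem gives a solution on $[0,\infty)$ with values in $I_k$.

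Let $s,\tilde s$ be any such solutions for $a,\tilde a$; we omit the index $k$. The logarithmic derivatives of $u$ and of $\tilde s\tilde u\tilde h^\beta$ are $-s$ and $-\lambda_k/\tilde s$, and both are at most $-k$. So $u\tilde u\tilde h^\beta\le Ce^{-2kt}$. As $G'/G$ is bounded in terms of $n$ and $k$, the estimate in (a) follows. By \eqref{riccati},
$$
\big((s-\tilde s)u\tilde u\tilde h^\beta\big)'=-\beta(a-\tilde a)G,
$$
and integration gives \eqref{difference}. The case $\tilde a=a$ proves uniqueness. In particular, $s_k(t)=\sigma_{(k)}(a(t+\cdot))$.

(b) After integration by parts, the right-hand side of \eqref{difference} becomes $-\beta\int_0^\infty\log(h/\tilde h)\,G'\,dt$, and $|\log(h/\tilde h)|\le2t$. Dominated convergence gives the claim at $t=0$. For other values of $t$, translate the profiles.

(c) The function $\lambda_k/s_k$ takes values in $I_k$ and satisfies \eqref{riccati} with $-a$ in place of $a$.

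(d) Let $i<j$. The bounded function $q=\log(s_j/s_i)$ satisfies
$$
q'=s_j-s_i-\frac{\lambda_j}{s_j}+\frac{\lambda_i}{s_i}.
$$
Wherever $q\le0$, we get $q'\le-(\lambda_j-\lambda_i)/(i+\beta)$. If $q\le0$ at some point, then $q\to-\infty$, which is impossible. So $s_j>s_i$, and the other assertion follows from (c).

(e) Let $v$ be a spherical harmonic of degree $k$. The function $u_kv$ is bounded and harmonic away from the pole, so it extends harmonically to $M$. On the boundary it equals $v$, and its normal derivative is $s_k(0)v$. The spherical harmonics are complete in $L^2(\Sp^{n-1})$, so the numbers $s_k(0)$ are all the nonzero eigenvalues. By (d), they are strictly increasing in $k$.
\end{proof}

The constant profiles $-1$ and $1$ have $s_k\equiv k$ and $s_k\equiv k+\beta$, respectively. By \eqref{difference}, $\sigma_{(k)}(a)$ is strictly increasing in $a$. Therefore
\begin{equation}\label{ends}
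\begin{aligned}
s_k(t)=k&\iff a\equiv-1\text{ on }[t,\infty),\\
s_k(t)=k+\beta&\iff a\equiv1\text{ on }[t,\infty).
\end{aligned}
\end{equation}
For $t=0$, this recovers \eqref{known}.

\section{Folded submanifolds of revolution}\label{folded}

A profile is \emph{folded} if it takes only the values $\pm1$. Its discontinuities $0<t_1<\dots<t_m$ are its \emph{folds}. The corresponding space is a chain of flat annuli glued along their boundary spheres, ending with a flat ball or with the exterior of one.

\subsection{The eigenvalues of profiles with one fold}

For $R\ge1$, let $a_R$ be equal to $1$ on $[0,\log R)$ and to $-1$ on $[\log R,\infty)$. This is the profile of $D_R$.

\begin{prop}\label{onefold}
We have $\sigma_{(k)}(a_R)=U_k(R)$ and $\sigma_{(k)}(-a_R)=\lambda_k/U_k(R)$.
\end{prop}

\begin{proof}
For $k\le s<k+\beta$, partial fractions and the definition of $U_k$ give
\begin{equation}\label{inverse}
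\int_k^s\frac{dx}{(k+\beta-x)(x+k)}=\frac1{\mu_k}\log\frac{\beta(s+k)}{2k(k+\beta-s)}=\log U_k^{-1}(s).
\end{equation}
Where $a=1$, equation \eqref{riccati} reads $s'=-(k+\beta-s)(s+k)$, so $\log U_k^{-1}(s)$ decreases at unit speed. For the profile $a_R$, it vanishes at $t=\log R$, hence it equals $\log R$ at $t=0$. The second formula follows from Proposition \ref{basic}(c).
\end{proof}

\subsection{Moving the folds}

\begin{prop}\label{jacobian}
Let $m\in\{2,3\}$ and let $k_1,\dots,k_m\ge1$ be distinct. Consider the folded profiles with exactly $m$ folds and a given value of $a(0)$. The map
$$
(t_1,\dots,t_m)\longmapsto\big(\sigma_{(k_1)}(a),\dots,\sigma_{(k_m)}(a)\big)
$$
is a local $C^1$ diffeomorphism on $\{0<t_1<\dots<t_m\}$.
\end{prop}

\begin{proof}
Put $y_k=s_ku_k^2h^\beta$. By Proposition \ref{basic}(a) and (b), the map is $C^1$ and
$$
\frac{\partial\sigma_{(k)}}{\partial t_l}=\pm2\beta\,y_k(t_l),
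$$
with a sign which does not depend on $k$. We must therefore show that if $Y=\sum_{\alpha=1}^m c_\alpha y_{k_\alpha}$ vanishes at all the folds, then all the $c_\alpha$ are zero.

Let $e_k=(s_k-\lambda_k/s_k)y_k$. From \eqref{riccati} we obtain
\begin{equation}\label{system}
y_k'=-\Big(s_k+\frac{\lambda_k}{s_k}\Big)y_k,\qquad e_k'=\beta ay_k',\qquad y_k''=4\lambda_ky_k+\beta ae_k.
\end{equation}
In particular, $y_k$ is $C^1$, and $y_k$, $y_k'$, $e_k$ tend to $0$ at infinity. By the first equation and Proposition \ref{basic}(d), the quotient $y_j/y_i$ is strictly decreasing if $i<j$. So a nontrivial combination of two of the functions $y_k$ has at most one zero. This settles the case $m=2$.

Let $m=3$ and $E=\sum c_\alpha e_{k_\alpha}$. By \eqref{system}, the function $E-\beta aY$ is locally constant away from the folds. It is continuous at each fold, because $Y$ vanishes there, and it tends to $0$ at infinity. Hence $E=\beta aY$. Since $a^2=1$, the last equation in \eqref{system} now gives
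$$
Y''=\sum_\alpha(4\lambda_{k_\alpha}+\beta^2)c_\alpha y_{k_\alpha}=\sum_\alpha\mu_{k_\alpha}^2c_\alpha y_{k_\alpha},
$$
and $Y$ is $C^2$. Write $\mu=\mu_{k_1}$ and $W=e^{-2\mu t}(e^{\mu t}Y)'$. By Rolle's theorem, $W$ has a zero in $(t_1,t_2)$ and another in $(t_2,t_3)$. Also, $W\to0$ at infinity. Therefore
$$
e^{\mu t}W'=Y''-\mu^2Y=(\mu_{k_2}^2-\mu^2)c_2y_{k_2}+(\mu_{k_3}^2-\mu^2)c_3y_{k_3}
$$
has at least two zeros. It follows that $c_2=c_3=0$, and then $c_1=0$.
\end{proof}

\subsection{Approximation by smooth submanifolds}

Let $a$ be a folded profile and let $\epsilon>0$ be small. Define $\theta:\R\to\{0,\pi\}$ to be $\arccos a(0)$ on $(-\infty,0)$, $\arccos a$ on $[0,1/\epsilon)$, and $\pi$ on $[1/\epsilon,\infty)$. Let $\theta_\epsilon$ be the convolution of $\theta$ with a nonnegative mollifier supported in $[-\epsilon,\epsilon]$, and put
$$
h_\epsilon(t)=\exp\int_0^t\cos\theta_\epsilon,\qquad z_\epsilon(t)=\int_0^th_\epsilon\sin\theta_\epsilon.
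$$

\begin{prop}\label{smoothing}
The curve $(h_\epsilon,z_\epsilon)$ generates a smooth embedded submanifold $M_\epsilon(a)\in\M$ with profile $\cos\theta_\epsilon$. If $k$, $a(0)$ and the number of folds are fixed, then $\sigma_{(k)}(M_\epsilon(a))$ is a continuous function of the folds, and it converges uniformly to $\sigma_{(k)}(a)$ as $\epsilon\to0$.
\end{prop}

\begin{proof}
The curve is smooth and has speed $h_\epsilon>0$, so $t$ is its conformal coordinate. The function $z_\epsilon$ is nondecreasing. If it is constant on an interval, then $\theta_\epsilon\equiv0$ or $\theta_\epsilon\equiv\pi$ there, and $h_\epsilon$ is strictly monotone there. So the curve is simple. For large $t$, it runs horizontally towards the axis, so $M_\epsilon(a)$ is flat near its pole.

The profile $\cos\theta_\epsilon$ depends continuously on the folds in the uniform norm. It differs from $a$ only within distance $\epsilon$ of a fold and on $[1/\epsilon-\epsilon,\infty)$. The assertions about the eigenvalues follow from Proposition \ref{basic}(a).
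\end{proof}

\section{Proof of the main theorems}\label{proofs}

\subsection{Comparison of the radii}

We first write the equations for the eigenvalues and for the volume in a common form. For $k\ge1$, put
$$
d_k=\frac1\beta\Big(\frac{\lambda_k}{s_k}-s_k\Big),\qquad \psi_k(x)=\sqrt{\beta^2x^2+4\lambda_k},\qquad J_k=(-1,1].
$$
As $s_k$ increases from $k$ to $k+\beta$, $d_k$ decreases from $1$ to $-1$. Note that $\psi_k(d_k)=s_k+\lambda_k/s_k$. For a profile which tends to $-1$ at infinity, we also put
$$
d_0(t)=\frac{h(t)^n}{n\int_t^\infty h^n},\qquad\psi_0(x)=nx,\qquad J_0=(0,1].
$$
Since $h(t+x)\ge h(t)e^{-x}$ for $x\ge0$, we have $d_0(t)\in J_0$, and $d_0(t)=1$ only if $a\equiv-1$ on $[t,\infty)$. Differentiating and using \eqref{hV} and \eqref{riccati}, we find that for all $k\ge0$,
\begin{equation}\label{common}
d_k'=\psi_k(d_k)\,(d_k+a).
\end{equation}
Now define the strictly decreasing functions
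$$
\tau_k(x)=\int_x^1\frac{dy}{(1+y)\psi_k(y)},\qquad x\in J_k.
$$
For $k\ge1$, the substitution $y=(\lambda_k/x-x)/\beta$ turns $\tau_k(d_k)$ into the integral \eqref{inverse}. For $k=0$, we have $\tau_0(x)=\frac1n\log\frac{1+x}{2x}$ and $d_0(0)=1/V$, where $V$ is given by \eqref{hV}. Thus
\begin{equation}\label{logR}
\tau_k(d_k)=\log U_k^{-1}(s_k)\quad(k\ge1),\qquad \tau_0(d_0(0))=\log R_0.
\end{equation}

\begin{lemma}\label{local}
Let $0\le i<j$, and let $d_i,d_j$ solve \eqref{common} on an interval, with values in $J_i,J_j$. Then $D=\tau_i(d_i)-\tau_j(d_j)$ satisfies
\begin{equation}\label{Dprime}
D'=\frac{(1-a)(d_j-d_i)}{(1+d_i)(1+d_j)}.
\end{equation}
At every point where $D\le0$, we have $d_j\le d_i$, with strict inequality if $d_i<1$.
\end{lemma}

\begin{proof}
By \eqref{common}, the derivative of $\tau_k(d_k)$ is $-1+(1-a)/(1+d_k)$, which gives \eqref{Dprime}. Next, $\psi_1<\psi_2<\cdots$, and
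$$
\psi_1(x)^2-\psi_0(x)^2=4(n-1)(1-x^2).
$$
Hence $\tau_i\ge\tau_j$ on $J_i$, with equality only at $1$. If $D\le0$, then
$$
\tau_j(d_j)\ge\tau_i(d_i)\ge\tau_j(d_i),
$$
and the last inequality is strict if $d_i<1$. As $\tau_j$ is strictly decreasing, the lemma follows.
\end{proof}

For any profile $a\not\equiv1$ and $k\ge1$, we write $R_k(a)=U_k^{-1}(\sigma_{(k)}(a))$. If $a$ tends to $-1$ at infinity, we define $R_0(a)$ by \eqref{main} and \eqref{hV}.

\begin{prop}\label{comparison}
Let $a\not\equiv1$ be a profile and let $0\le i<j$. If $i=0$, assume that $a$ tends to $-1$ at infinity. Then $R_i(a)\ge R_j(a)$, and equality implies that $a=a_R$ for some $R\ge1$.
\end{prop}

\begin{proof}
Let $D$ be as in Lemma \ref{local}. By \eqref{ends}, it is defined on $[0,t^*)$, where $t^*\in(0,\infty]$ is the infimum of those $t$ for which $a\equiv1$ on $[t,\infty)$. By \eqref{logR}, $D(0)=\log(R_i(a)/R_j(a))$. We claim that $D\ge0$ on $[0,t^*)$.

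Suppose first that $a\to-1$ at infinity, so that $t^*=\infty$. Then $d_k(t)\to1$ as $t\to\infty$. For $k\ge1$, this follows from Proposition \ref{basic}(b) applied to the translates of $a$. For $k=0$, it follows from l'H\^opital's rule. So $D\to0$. By Lemma \ref{local}, $D'\le0$ wherever $D\le0$. If $D(t_0)<0$, then $D\le D(t_0)$ on $[t_0,\infty)$, a contradiction. For a general profile, in which case $i\ge1$, replace $a$ by $-1$ on $[N,\infty)$ and let $N\to\infty$. The claim follows from Proposition \ref{basic}(b).

Assume now that $D(0)=0$. Let $T\ge0$ be maximal such that $a\equiv1$ on $[0,T)$. Then $T<t^*$, and $D(T)=0$ by \eqref{Dprime}. Suppose that $d_i(T)<1$. By Lemma \ref{local} and continuity, $d_j<d_i$ on an interval $[T,T+\eta]$. On this interval, $1-a$ is nonnegative and has positive integral, by the choice of $T$. So \eqref{Dprime} gives $D(T+\eta)<0$, which contradicts the claim. Hence $d_i(T)=1$. This means that $a\equiv-1$ on $[T,\infty)$, that is, $a=a_R$ with $R=e^T$.
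\end{proof}

\subsection{Prescribing the volume}

\begin{proof}[Proof of Theorem \ref{volume}]
The profile of $M$ is continuous and not constant, so it is not of the form $a_R$. Proposition \ref{comparison} gives $R_k<R_0$, hence $\sigma_{(k)}(M)=U_k(R_k)<U_k(R_0)$. For $k=1$, we have $\mu_1=n$ and $2R_0^n=V+1$, which gives \eqref{first}.

To prove sharpness, fix $V>1$ and let $R_0$ be as in \eqref{main}. For $R$ near $R_0$ and $\eta$ small, consider the submanifold $M_\eta(a_R)$ of Proposition \ref{smoothing}. Its function $\log h$ differs from that of $a_R$ by at most $4\eta$. So $V(M_\eta(a_R))$, which is continuous in $R$, converges to $2R^n-1$ locally uniformly as $\eta\to0$. By the intermediate value theorem, there are radii $R(\eta)\to R_0$ such that $M^\eta=M_\eta(a_{R(\eta)})$ satisfies $V(M^\eta)=V$.

The profile of $M^\eta$ is at least $a_{R(\eta)e^{-\eta}}$. By \eqref{difference} and Proposition \ref{onefold},
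$$
\sigma_{(k)}(M^\eta)\ge U_k(R(\eta)e^{-\eta})\qquad\text{for all }k\ge1.
$$
The right-hand side tends to $U_k(R_0)$. The convergence is uniform in $k$, because $k+\beta-U_k(R)\to0$ as $k\to\infty$, uniformly for $R\ge(1+R_0)/2$.
\end{proof}

\subsection{Prescribing one eigenvalue}

Note that a point $(x_i,x_j)$ in the interior of $I_i\times I_j$ belongs to $\mathcal L_{ij}$ if and only if
\begin{equation}\label{lens}
U_i^{-1}(x_i)>U_j^{-1}(x_j)\quad\text{and}\quad U_i^{-1}(\lambda_i/x_i)>U_j^{-1}(\lambda_j/x_j).
\end{equation}

\begin{prop}\label{twofolds}
Let $1\le i<j$ and $P=(x_i,x_j)\in\mathcal L_{ij}$. For each sign, there is exactly one folded profile $a_\pm$ with two folds such that $a_\pm(0)=\pm1$ and $(\sigma_{(i)}(a_\pm),\sigma_{(j)}(a_\pm))=P$. Moreover, for small $\epsilon$, there are $M_\pm^\epsilon\in\M$ with $(\sigma_{(i)}(M_\pm^\epsilon),\sigma_{(j)}(M_\pm^\epsilon))=P$ and
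$$
\lim_{\epsilon\to0}\sigma_{(k)}(M^\epsilon_\pm)=\sigma_{(k)}(a_\pm)\qquad\text{for all }k\ge1.
$$
\end{prop}

\begin{proof}
The conditions \eqref{lens} are invariant under $x_k\mapsto\lambda_k/x_k$. By Proposition \ref{basic}(c), it is enough to prove existence and uniqueness for $a_+$.

For $k=i,j$, put $\rho_k=U_k^{-1}(x_k)$, so that $\rho_i>\rho_j>1$. On $[0,\log\rho_j)$, the solution of \eqref{riccati} with $a=1$ and initial value $x_k$ is $\hat s_k(t)=U_k(\rho_ke^{-t})$. It takes values in the interior of $I_k$. Consider
$$
F(t)=\log U_i^{-1}\big(\lambda_i/\hat s_i(t)\big)-\log U_j^{-1}\big(\lambda_j/\hat s_j(t)\big).
$$
By \eqref{lens}, $F(0)>0$. As $t\to\log\rho_j$, we have $\hat s_j\to j$ and $\hat s_i\to U_i(\rho_i/\rho_j)>i$, so $F\to-\infty$. The functions $\lambda_k/\hat s_k$ solve \eqref{riccati} with $a=-1$, and by \eqref{logR}, $F$ is the function $D$ associated with them. Lemma \ref{local} shows that $F'<0$ at every zero of $F$. So $F$ has exactly one zero.

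Now take a folded profile with $a(0)=1$ and two folds $t_1<t_2$. By Proposition \ref{onefold}, it has $s_k(t_1)=\lambda_k/U_k(e^{t_2-t_1})>k$. Hence it satisfies $(\sigma_{(i)},\sigma_{(j)})=P$ if and only if
$$
t_1<\log\rho_j\quad\text{and}\quad U_k^{-1}\big(\lambda_k/\hat s_k(t_1)\big)=e^{t_2-t_1}\ \text{ for }k=i,j.
$$
These conditions say that $t_1$ is the zero of $F$, and they then determine $t_2>t_1$. This proves existence and uniqueness.

Finally, for either sign, let $H$ be the map $(t_1,t_2)\mapsto(\sigma_{(i)}(a),\sigma_{(j)}(a))$, and let $H_\epsilon$ be the corresponding map for $M_\epsilon(a)$. By Proposition \ref{jacobian}, $H$ has degree $\pm1$ over $P$ on every small disc centered at the folds of $a_\pm$. By Proposition \ref{smoothing}, the same holds for $H_\epsilon$ when $\epsilon$ is small enough, depending on the disc. So $H_\epsilon$ takes the value $P$ at points which converge to the folds of $a_\pm$. The corresponding submanifolds have the required properties.
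\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
Let $a$ be the profile of $M$. Both $a$ and $-a$ are continuous and not constant, so Proposition \ref{comparison} applies to each of them with strict inequalities. Since $R_k=R_k(a)$ and $R_k^*=R_k(-a)$, we obtain the two chains of inequalities. By \eqref{lens}, the pair $(\sigma_{(i)}(M),\sigma_{(j)}(M))$ lies in $\mathcal L_{ij}$. Conversely, every point of $\mathcal L_{ij}$ is attained, by Proposition \ref{twofolds}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gaps}]
We may assume that $M\ne\B^n$. By Theorem \ref{pairs},
\begin{equation}\label{gapbounds}
\frac{\lambda_{k+1}}{U_{k+1}(R_k^*)}-\frac{\lambda_k}{U_k(R_k^*)}<\sigma_{(k+1)}-\sigma_{(k)}<U_{k+1}(R_k)-U_k(R_k).
\end{equation}
Fix $R\ge1$, let the index be a real variable $\kappa\ge1$, and put $Z=R^{\mu_\kappa}$. Using $\log Z\le Z$, we get
\begin{equation}\label{dU}
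\frac{\partial U_\kappa(R)}{\partial\kappa}=1+\beta\,\frac{2\beta(Z-1)+4\kappa Z\log Z}{(2\kappa Z+\beta)^2}\le1+\frac{2\beta Z}{2\kappa Z+\beta}\le1+\frac\beta\kappa.
\end{equation}
Similarly, $\lambda_\kappa/U_\kappa(R)=\kappa+\beta\mu_\kappa/N$ with $N=2(\kappa+\beta)Z-\beta\ge\mu_\kappa Z$, and
$$
\frac{\partial}{\partial\kappa}\frac{\lambda_\kappa}{U_\kappa(R)}=1+\beta\,\frac{2\beta(Z-1)-4(\kappa+\beta)Z\log Z}{N^2}\ge1-\frac{4\beta(\kappa+\beta)}{\mu_\kappa^2}\ge1-\frac\beta\kappa.
$$
Integrating over $[k,k+1]$ and using \eqref{gapbounds} gives the inequality. For $R=e^{1/(2k)}$, the identity in \eqref{dU} shows that $U_{k+1}(R)-U_k(R)-1\sim\beta/(ek)$ as $k\to\infty$. By Propositions \ref{onefold} and \ref{smoothing}, the order $1/k$ cannot be improved.
\end{proof}

\subsection{Prescribing two eigenvalues}

\begin{proof}[Proof of Theorem \ref{triples}]
By Proposition \ref{twofolds}, it only remains to show that $\sigma_{(k)}(M)$ lies in the closed interval with endpoints $\sigma_{(k)}(a_\pm)$ whenever $(\sigma_{(i)}(M),\sigma_{(j)}(M))=P$. We may assume that $k\ne i,j$. Put
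$$
S(a)=\big(\sigma_{(i)}(a),\sigma_{(j)}(a),\sigma_{(k)}(a)\big),
$$
and let $K_m\subset\R^3$ be the set of the points $S(a)$, where $a$ is folded with at most $m$ folds. From any sequence of such profiles, we can extract a subsequence along which $a(0)$ and the number of folds are constant and the folds converge in $[0,\infty]$. By Proposition \ref{basic}(b), $K_m$ is compact. By Proposition \ref{jacobian}, a profile with exactly three folds gives an interior point of $K_3$. Therefore
\begin{equation}\label{boundary}
\partial K_3\subset K_2.
\end{equation}

We claim that $S(a)\in K_3$ for every profile $a$. For $Q\in I_i\times I_j\times I_k$ and $T\ge0$, solve the three equations \eqref{riccati} on $[0,T]$, with $a\equiv\pm1$ and value $Q$ at $T$. Let $\Phi_T^\pm(Q)$ be the value at $0$. This defines two continuous semiflows. Moreover, $\Phi_T^\pm(S(a))=S(\hat a)$, where $\hat a=\pm1$ on $[0,T)$ and $\hat a(T+t)=a(t)$ for $t\ge0$. Passing from $a$ to $\hat a$ adds at most one fold, so $\Phi_T^\pm(K_2)\subset K_3$.

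Suppose that $Q\in K_3$ and $\Phi_T^\pm(Q)\notin K_3$. Then $\Phi_{T_0}^\pm(Q)\in\partial K_3$ for some $T_0\in[0,T)$, and \eqref{boundary} gives
$$
\Phi_T^\pm(Q)\in\Phi_{T-T_0}^\pm(K_2)\subset K_3,
$$
a contradiction. So $K_3$ is invariant under both semiflows. By induction on the number of folds, it contains $S(a)$ for all folded profiles $a$. For an arbitrary profile, the $1$-Lipschitz function $\log h$ is a pointwise limit of piecewise linear functions which vanish at $0$ and have slopes $\pm1$ and finitely many corners. Since $K_3$ is closed, the claim follows from Proposition \ref{basic}(b).

Consider now the compact set $K_3\cap(\{P\}\times\R)$. It contains $(P,\sigma_{(k)}(M))$. Its highest and lowest points lie in $\partial K_3$, hence in $K_2$. By Proposition \ref{onefold} and \eqref{lens}, no folded profile with fewer than two folds has $(\sigma_{(i)},\sigma_{(j)})\in\mathcal L_{ij}$. So, by the uniqueness in Proposition \ref{twofolds}, each of these two points is $S(a_+)$ or $S(a_-)$. This completes the proof.
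\end{proof}

\subsection{Necessity of the symmetry}

The following construction combines a conformal deformation, in the spirit of \cite{CEG}, with the corrugations of Kuiper \cite{Ku}.

\begin{prop}\label{nosym}
For each $V>1$, there are smoothly embedded $n$-balls $M_m\subset\R^{n+1}$ with boundary $\Sp^{n-1}\times\{0\}$ such that
$$
|M_m|\to V|\B^n|\qquad\text{and}\qquad\liminf_{m\to\infty}\sigma_1(M_m)\ge V^{(n-2)/n}>\frac{(n-1)V+1}{V+n-1}.
$$
\end{prop}

\begin{proof}
Let $g_E$ be the Euclidean metric on $\B^n$, and let $c=V^{1/n}$. Choose a smooth radial function $\chi\ge0$, compactly supported in the open ball, such that $1+\chi^2\le c^2$, with equality for $|x|\le1-\eta$. The volume of $g_\eta=(1+\chi^2)g_E$ tends to $V|\B^n|$ as $\eta\to0$. The eigenvalue $\sigma_1(g_\eta)$ has an eigenfunction $u(|x|)v(x/|x|)$, where $u(1)=1$ and $v$ is a normalized spherical harmonic of positive degree. Estimating its energy separately on $\{|x|\le1-\eta\}$ and on the remaining annulus, we get
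$$
\sigma_1(g_\eta)\ge A\,u(1-\eta)^2+B\,\big(1-u(1-\eta)\big)^2\ge\frac{AB}{A+B},
$$
where $A=c^\beta(1-\eta)^\beta$ and $B=(1-\eta)^{n-1}/\eta$. Hence $\liminf_{\eta\to0}\sigma_1(g_\eta)\ge V^{\beta/n}$. The volume and $\sigma_1$ are continuous under uniform convergence of metrics. It is therefore enough to approximate $g_\eta$ uniformly by the metrics of embeddings $\B^n\to\R^{n+1}$ which are the standard inclusion near the boundary.

We use the corrugation lemma of \cite{CDS}. It provides $b_*,C>0$ and a smooth map $\Gamma=(\Gamma_1,\Gamma_2):[0,b_*]\times\R\to\R^2$, $2\pi$-periodic in the second variable $\vartheta$, such that at each point $(b,\vartheta)$,
$$
(1+\partial_\vartheta\Gamma_1)^2+(\partial_\vartheta\Gamma_2)^2=1+b^2,\qquad|\Gamma|+|\partial_\vartheta\Gamma|\le Cb.
$$
Let $F$ be an embedding with induced metric $g\ge g_E/4$ and unit normal $\omega$. Let $x_l$ be a coordinate function, with $g$-gradient $X$, so that $0<|X|_g\le2$. Fix an integer $q$ with $2\max\chi/\sqrt q\le\min(b_*,1/(4C))$, and put $b=\chi|X|_g/\sqrt q$. Define
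$$
F_N=F+\frac1N\Big(\Gamma_1(b,Nx_l)\frac{dF(X)}{|X|_g^2}+\Gamma_2(b,Nx_l)\frac{\omega}{|X|_g}\Big).
$$
Then $F_N=F$ where $\chi=0$, and differentiation shows that $F_N$ induces the metric $g+q^{-1}\chi^2dx_l^2+O(1/N)$. For large $N$, we have $|dF_N(w)-dF(w)|\le\frac12|dF(w)|$ for all tangent vectors $w$. So $F_N$ is an immersion, and it is injective on balls of a radius independent of $N$. As $F_N\to F$ uniformly, it is an embedding for large $N$. Starting from the standard inclusion, perform this step $q$ times for each $l=1,\dots,n$, taking $N$ large enough each time. The resulting metric is as close as we wish to $g_E+\chi^2\sum_ldx_l^2=g_\eta$.

Finally, both sides of the last inequality in the statement equal $1$ at $V=1$. For $V>1$, the logarithmic derivative of the right-hand side is
$$
\frac{n\beta}{n^2V+(n-1)(V-1)^2}<\frac{\beta}{nV},
$$
and $\beta/(nV)$ is the logarithmic derivative of $V^{\beta/n}$.
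\end{proof}

\end{document}
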